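\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\sg}{\mathbb{D}}
\newcommand{\sw}{\mathscr{W}}
\newcommand{\jg}{[\![\gamma]\!]}
\newcommand{\ext}{\mathsf{E}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\pp}[1]{(\!(#1)\!)}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

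\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\title{Stability of contact lines in 2D Stokes flow: large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a Stokes fluid in a two-dimensional open vessel, subject to gravity, surface tension, Navier slip, and a dynamic law for the contact points. Guo and Tice showed that solutions starting near the equilibrium meniscus in a strong norm are global and decay exponentially. We determine what remains of their theorem when nothing is assumed small. The excess free energy $\E$ of every solution decays at a universal exponential rate. Every solution either ceases to exist by the time $K\min\{\E(0),1\}$, with $K$ universal, or is global and converges exponentially in strong norms. The first alternative occurs for smooth data of arbitrarily small energy, at a time comparable to $\E(0)$, so the bound is optimal. All equilibrium contact angles in $(0,\pi)$ are allowed.
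\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation in Eulerian coordinates}

A viscous incompressible fluid partly fills a planar vessel that is open at the top. The vessel is a bounded domain $\mathcal V\subset\R^2$ whose boundary is $C^2$ except at $(\pm\ell,L)$ and whose upper part is the channel $\mathcal V\cap\{y\ge0\}=(-\ell,\ell)\times[0,L)$. At time $t$ the fluid occupies
\[
\Omega=(\mathcal V\cap\{y\le 0\})\cup\{(x,y): |x|<\ell,\ 0<y<\zeta(x,t)\},
\]
where $\zeta>0$ and $\zeta(\pm\ell,t)<L$. The graph of $\zeta$ is the free surface $\Sigma$, its endpoints $c_\pm$ are the contact points, and $\Sigma_s=\p\Omega\setminus\Sigma$ is the wetted wall. The outward unit normal is $\nu$ and the unit tangent is $\tau$. On $\Sigma$ we write
\[
\theta=\arctan\p_1\zeta,\qquad \tau=(\cos\theta,\sin\theta),\qquad \nu=\tau^\perp=(-\sin\theta,\cos\theta).
\]

Let $u$ be the velocity, $P$ the pressure with its hydrostatic part removed, $\sg u=\nabla u+\nabla u^T$, and $\T(P,u)=\mu\sg u-PI$. With $V_\pm=u_2(c_\pm)$, the equations of motion are
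\begin{equation}\label{system}
\begin{cases}
\dv\T(P,u)=0,\quad \dv u=0&\text{in }\Omega\\
\T(P,u)\nu=(\sigma\p_1\sin\theta-g\zeta)\nu&\text{on }\Sigma\\
u\cdot\nu=0,\quad(\T(P,u)\nu+\beta u)\cdot\tau=0&\text{on }\Sigma_s\\
\p_t\zeta=u_2-u_1\p_1\zeta&\text{on }\Sigma\\
\sw(V_\pm)=\jg\mp\sigma\sin\theta(\pm\ell).
\end{cases}
\end{equation}
The constants $\mu,g,\sigma,\beta$ are positive, the wetting energy satisfies $|\jg|<\sigma$, and $\sw:\R\to\R$ is an increasing $C^2$ diffeomorphism with $\sw(0)=0$. These are the equations and hypotheses of Guo--Tice \cite{GT}.

\subsection{Equilibrium state}

The fluid is at rest, with constant pressure $P_0$, when its surface solves
\begin{equation}\label{equil}
g\zeta_0-\sigma\p_1\sin\theta_0=P_0,\qquad\sigma\sin\theta_0(\pm\ell)=\pm\jg.
\end{equation}
As in \cite{GT}, we fix the mass so that the solution $\zeta_0$, which is unique, smooth and even, satisfies $\zeta_0>0$ and $\zeta_0(\pm\ell)<L$. We consider surfaces with the same mass and set $\eta=\zeta-\zeta_0$ and $p=P-P_0$. The free energy is
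\[
\mathscr I(\zeta)=\int_{-\ell}^\ell\Big(\frac g2\zeta^2+\sigma\sqrt{1+|\p_1\zeta|^2}\Big)-\jg\big(\zeta(\ell)+\zeta(-\ell)\big).
\]
By \eqref{equil} and $\int\eta=0$, its excess over the equilibrium value is
\begin{equation}\label{Edef}
\E:=\mathscr I(\zeta)-\mathscr I(\zeta_0)=\frac g2\int_{-\ell}^\ell\eta^2+\frac\sigma2\int_\Sigma|\tau-\tau_0(x)|^2.
\end{equation}
It is dissipated at the rate
\begin{equation}\label{Ddef}
\D:=\frac\mu2\int_\Omega|\sg u|^2+\beta\int_{\Sigma_s}|u|^2+\sum_\pm V_\pm\sw(V_\pm).
\end{equation}
Thus $\E$ and $\D$ are the physical quantities, whereas in \cite{GT} these letters denote higher-order norms.

\subsection{Discussion of the model}

The combination of Navier slip with a law relating contact angle to contact velocity was proposed by Ren--E \cite{RE}; see \cite{GT} for its background. Guo--Tice \cite{GT} proved that solutions of \eqref{system} decay exponentially as long as they are small in a norm involving two time derivatives and $5/2$ weighted space derivatives of $\eta$. With the local theory of Zheng--Tice \cite{ZT}, this gives global solutions for small compatible data.

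Later work has changed the equations or the geometry. The Navier--Stokes problem was treated by Guo--Tice \cite{GT2} and Guo--Tice--Wu--Yang--Zheng \cite{GTWYZ}, and sessile drops by Tice--Wu \cite{TW} and Yang \cite{Yang}. Guo--Tice--Yang \cite{GTY} recently obtained a priori decay estimates in three dimensions. Gnann--Kn\"upfer--Lam--Masmoudi--Sauer \cite{GKLMS} constructed local solutions near a wedge with a small fixed angle. All of these results assume smallness in a strong norm. Without contact points, Matioc--Prokert \cite{MP} proved local well-posedness of capillary Stokes flow for graphs in $H^a$, $a>3/2$.

Since $\zeta_0$ is the global minimizer of the convex functional $\mathscr I$, one may hope that no smallness is needed. The difficulty is that $\D$ sees only $\sg u$, on a domain whose Korn constant is not controlled by the energy. We show that smallness is indeed unnecessary for decay, and that breakdown is possible only during an initial time interval whose length we determine. The closest result in spirit is due to Otto--Schubert--Westdickenberg \cite{OSW}, who proved that large solutions of the Mullins--Sekerka flow become Lipschitz graphs after a time fixed by the energy. The idea that an energy budget confines singularities to early times goes back to Leray \cite{Leray}.

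\section{Main results and discussion}

\subsection{Main results}

A \emph{profile} is a function $\zeta$ that lies in $H^{3/2+s}(-\ell,\ell)$ for some $s>0$ and satisfies $\zeta>0$, $\zeta(\pm\ell)<L$ and $\int\eta=0$. The first three lines of \eqref{system} assign to each profile a unique pair $(u,p)$, and $u$ is continuous on $\bar\Omega$ by Theorem \ref{elliptic}. A profile is \emph{admissible} if the last line of \eqref{system} also holds. These two scalar conditions are our only compatibility conditions. Admissible profiles are $C^1$-dense among all profiles by Lemma \ref{compat}.

A \emph{solution} on $[0,T)$ is a family of admissible profiles that obeys the fourth line of \eqref{system} and, for each $T'<T$, belongs to $C([0,T'];H^{3/2+s})\cap C^1([0,T'];H^{1/2+s})$ for some $s>0$. The solutions of \cite{GT,ZT} are of this kind. A constant is \emph{universal} if it depends only on the vessel, the mass, and the coefficients in \eqref{system}.

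Our first result is a decay estimate with no smallness assumption.

\begin{thm}\label{main_decay}
There is a universal $\lambda>0$ such that every admissible profile satisfies
\begin{equation}\label{EDI}
\D\ge\lambda(\E+\E^2).
\end{equation}
Consequently every solution satisfies, for as long as it exists,
\begin{equation}\label{decay}
\E(t)\le\min\Big\{e^{-\lambda t}\E(0),\ \frac1{e^{\lambda t}-1}\Big\}.
\end{equation}
\end{thm}
\begin{proof}
See Section \ref{sec_decay}.
\end{proof}

The second result concerns global existence.

\begin{thm}\label{main_global}
There are universal constants $K,C,s_*>0$ with the following property. Every admissible profile is the initial datum of a unique maximal solution, with lifespan $T_{\max}\in(0,\infty]$. Let $\E_*=\min\{\E(0),1\}$. Then
\[
\text{either}\quad T_{\max}\le K\E_*\quad\text{or}\quad T_{\max}=\infty.
\]
In the second case, for $t>K\E_*$ we have $|\p_1\zeta|\le C$ and
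\begin{equation}\label{strong}
\norm{\eta(t)}_{H^{3/2+s_*}}^2+\norm{u(t)}_{H^{1+s_*}}^2+\norm{p(t)}_{H^{s_*}}^2\le C(1+t^{-1-2s_*})e^{-\lambda t}\E_*,
\end{equation}
and for $t\ge K$ we also have
\begin{equation}\label{strong_t}
\norm{\p_t\eta(t)}_{H^1}^2+\norm{\p_t^2\eta(t)}_{H^1}^2\le Ce^{-\lambda t}\E_*.
\end{equation}
\end{thm}
\begin{proof}
See Section \ref{sec_global}.
\end{proof}

The constants do not depend on the slope, curvature, contact angles or Sobolev exponent of the datum. The bounds \eqref{strong} and \eqref{strong_t} cover all the norms that decay in the main theorem of \cite{GT}. We do not estimate the weighted norms that are shown there to remain bounded. Near equilibrium we obtain global solutions for data with about one derivative fewer than in \cite{GT}, and with no hypotheses on time derivatives.

\begin{cor}\label{main_cor}
For all $s,A>0$ there is $\ep>0$ such that every admissible datum with $\norm{\eta}_{H^{3/2+s}}\le A$ and $\E\le\ep$ has $T_{\max}=\infty$.
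\end{cor}
\begin{proof}
See Section \ref{sec_global}.
\end{proof}

Our last result shows that the first alternative in Theorem \ref{main_global} cannot be removed, that the time $K\E_*$ is optimal up to the constant, and that the corollary fails for $s=0$.

\begin{thm}\label{main_sharp}
There is a universal $C$ such that for every small $\ep>0$ some smooth admissible datum satisfies
\[
\norm{\eta}_{W^{1,\infty}}\le C,\qquad\norm{\eta}_{H^a}\le C\ep^{3/2-a}\quad(0\le a\le3/2),\qquad \E(0),\,T_{\max}\in[\ep/C,\,C\ep],
\]
and $\norm{\p_1\zeta(t)}_{L^\infty}\to\infty$ as $t\to T_{\max}$.
\end{thm}
\begin{proof}
See Section \ref{sec_break}.
\end{proof}

Like \cite{GT}, these results concern surfaces that are graphs. We do not classify the ways in which an early breakdown can occur, and we do not continue solutions past it.

\subsection{Sketch of proof and summary of methods}

\textbf{Geometry from dissipation:} The stress has a vector potential whose boundary value is $\sigma\tau$ and whose symmetric gradient contains no pressure. This bounds the length of an arbitrary graph by $1+\sqrt\D$. A thin finger of fluid must retract, at a definite cost in dissipation. Hence $\Omega$ is a John domain with a universal constant when $\D$ is small. We then control the pressure, and \eqref{EDI} follows from convexity.

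\textbf{Local theory at one scale:} A surface that is regular at length scale $r$ evolves for a time $cr$, and its regularity at the end is controlled by the mean of $\D$. The constants must not depend on $r$ or on the slope. Since $u$ is not bounded uniformly in $r$, we use coordinates that move with a local average of $u$. As in \cite{GT}, spatial regularity is recovered from the normal velocity through a Stokes problem with slip conditions.

\textbf{Doubling the scale:} We choose a time $t_0$ that minimizes $\E(t)+\ep t$. Then $t_0\ls\E_*/\ep$, and all forward means of $\D$ from $t_0$ are at most $\ep$. The scale of regularity at $t_0$ may be arbitrarily small, but each application of the local theory doubles it. It is therefore comparable to $\min\{t-t_0,1\}$ at time $t$.

\textbf{Breakdown:} Following a strategy used for the Muskat problem in \cite{CCFGL}, we start near a curve with vertical tangents and check the sign of the velocity. Our curve is a long finger. The sign comes from the oscillation of biharmonic functions in a strip, which was discovered by Duffin \cite{Duffin}.

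\subsection{Plan of paper}

Section \ref{sec_weak} gives the weak formulation. Section \ref{sec_basic} proves Theorem \ref{main_decay}. Sections \ref{sec_ell} and \ref{sec_local} contain the elliptic and local theories. Section \ref{sec_global} proves Theorem \ref{main_global}, and Section \ref{sec_break} proves Theorem \ref{main_sharp}. Appendix \ref{app} treats biharmonic functions in a half-strip.

\subsection{Notation and terminology}

\textbf{Constants:} We write $a\ls b$ for $a\le Cb$, and $a\simeq b$ if also $b\ls a$. The constant is universal, except that it may depend on parameters $M$ and $s$ when these have been fixed.

\textbf{Norms:} We write $\norm{\cdot}_a$ for the $H^a$ norm and $[\cdot]_a$, $0<a<1$, for the Gagliardo seminorm. Norms and integrals on $\Sigma$ use arclength, and a prime on a function on $\Sigma$ is the arclength derivative. For $|a|<1/2$ we have $(H^a)^*=H^{-a}$ and $\nabla:H^{1+a}\to H^a$. In dimension $n$ we use the product estimate
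\begin{equation}\label{product}
\norm{f_1f_2}_c\ls\norm{f_1}_a\norm{f_2}_b\qquad\text{if }0\le c\le\min\{a,b\}\text{ and }a+b-c>n/2.
\end{equation}
On large domains it is applied on sets of unit size and summed, so one factor need only be bounded in the uniformly local norm.

\section{Weak formulation}\label{sec_weak}

\subsection{Some spaces and inequalities}

Let $\cH=\{\varphi\in H^1(\Omega;\R^2):\varphi\cdot\nu=0\text{ on }\Sigma_s\}$ and
\[
\pp{v,\varphi}=\frac\mu2\int_\Omega\sg v:\sg\varphi+\beta\int_{\Sigma_s}v\cdot\varphi.
\]
Fix a $C^1$ field $\xi$ that is tangent to the walls and equals $e_2$ on $[-\ell,\ell]\times[0,\infty)$. Then $\int_\Omega\dv\xi=2\ell$. Let $\Omega^+=\Omega\cap\{y\ge0\}$. Let $\Omega'$ be the simply connected domain obtained by attaching to $\Omega^+$ a fixed shallow triangle in $\mathcal V$ with base $[-\ell,\ell]\times\{0\}$.

\begin{dfn}
Let $M\ge1$. A profile is \emph{$M$-thick} if $\sup_J\zeta-y\le M|J|$ for every $y\ge0$ and every component $J$ of $\{\zeta>y\}$. It satisfies \emph{condition $(G_M)$} if in addition
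\[
\min\zeta\ge1/M,\qquad\zeta(\pm\ell)\le L-1/M,\qquad|\p_1\zeta(\pm\ell)|\le M.
\]
\end{dfn}

Every profile satisfies $(G_M)$ for some $M$. Thickness bounds the height by $2\ell M$, but it does not bound the slope.

\begin{lem}\label{john}
For an $M$-thick profile the following hold, with constants depending only on $M$.
\begin{enumerate}
\item For $U=\Omega$ or $\Omega'$, the Poincar\'e inequality holds on $U$, and $\norm{f}_{L^4(U)}+\norm{f}_{L^4(\p U\setminus\Sigma)}\ls\norm{f}_{H^1(U)}$.
\item $\norm{\varphi}_1^2\simeq\norm{\nabla\varphi}_0^2\simeq\pp{\varphi,\varphi}$ on $\cH$.
\item Each $f\in L^2(\Omega)$ equals $\dv(c\xi+\varphi_0)$ with $\varphi_0\in H^1_0(\Omega)$ and $|c|+\norm{\varphi_0}_1\ls\norm{f}_0$.
\end{enumerate}
\end{lem}
\begin{proof}
We first show that $U$ is a John domain: each point is joined to a fixed center by a path along which the distance to $\p U$ is $\gtrsim$ the length travelled. Let $(x,y)\in\Omega$ with $y>0$, and let $t_k=2^{-k}y$ for $k\ge1$. The component of $\{\zeta>y-t_k\}$ containing $x$ has length at least $t_k/M$. It therefore contains an interval of length $t_k/(2M)$ with endpoint $x$; call its midpoint $x_k$. Join $(x_{k+1},y-t_k)$ to $(x_k,y-2t_k)$ by moving down and then across. This piece has length at most $2t_k$ and stays at distance $\gtrsim t_k$ from $\p U$. The pieces lead from $(x,y)$ to $(x_1,0)$, and we continue in the fixed Lipschitz domain $U\cap\{y<0\}$.

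On a bounded John domain, the Sobolev--Poincar\'e inequalities hold \cite{Boj}, the operator $\dv:H^1_0\to\{f\in L^2:\int f=0\}$ has a bounded right inverse, and Korn's inequality holds modulo rigid motions \cite{ADM,DRS}. The constants depend only on the John constant and the diameter. This gives (3). It gives (2) because the constant or rigid motion is controlled on the fixed bottom.

For the traces, thickness shows that $U$ contains the triangles with vertices $c_\pm$, $(\pm\ell,0)$ and $(\pm\ell\mp\zeta(\pm\ell)/M,0)$. Integrating parallel to their hypotenuses down to $y=0$ gives $\norm{f}_{L^1(\p U\setminus\Sigma)}\ls\norm{f}_{W^{1,1}(U)}$. We apply this to $f^4$.
\end{proof}

\subsection{Formulation}

Set $G(y)=gy-P_0$. The first three lines of \eqref{system} say that $u\in\cH$, $\dv u=0$, and
\begin{equation}\label{weak}
\pp{u,\varphi}-\int_\Omega p\dv\varphi=\int_\Sigma(\sigma\tau'-G\nu)\cdot\varphi\qquad\text{for all }\varphi\in\cH.
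\end{equation}
The right side is bounded on $\cH$ because $\tau'\in H^{s-1/2}$. By Lemma \ref{john} there is a unique solution $(u,p)\in\cH\times L^2$.

\section{Basic estimates}\label{sec_basic}

In this section the profile is admissible. Since $|\sw(V_\pm)|\le2\sigma$ and $\sw'>0$,
\begin{equation}\label{Vbound}
|V_\pm|\ls1,\qquad V_\pm^2\simeq\sw(V_\pm)^2\simeq V_\pm\sw(V_\pm)\le\D.
\end{equation}

\subsection{The stress potential}

The tensor $\T=\T(p,u)$ is divergence free, so there is $R\in H^1(\Omega';\R^2)$ with $\p_1R=\T e_2$ and $\p_2R=-\T e_1$. It is the rotated gradient of the classical Airy function. On $\Sigma$ we have $R'=\T\nu=\sigma\tau'-G\nu$. After adjusting a constant, the field
\[
N=R+\Big(-\int_0^yG,\ \int_{-\ell}^xG(\zeta)\Big)
\]
therefore satisfies $N=\sigma\tau$ on $\Sigma$. Its symmetric gradient does not involve $p$:
\begin{equation}\label{Nsym}
\p_1N_1=-\p_2N_2=\T_{12},\qquad\p_1N_2+\p_2N_1=\T_{22}-\T_{11}+g(\zeta-y).
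\end{equation}
On the side walls the slip condition reads $\p_2N_2=\pm\beta u_2$.

\begin{prop}\label{large}
Every admissible profile satisfies $\E+|\Sigma|\ls1+\sqrt\D$.
\end{prop}
\begin{proof}
The area of $\Omega$ is fixed and the side walls have height less than $L$. Hence $\norm{\sg u}_{L^1}\ls\sqrt\D$, and $|N_2|\ls1+\sqrt\D$ on the side walls. Integrate the second identity in \eqref{Nsym} over $\Omega^+$. On $\Sigma$ we have $N_2\nu_1+N_1\nu_2=\sigma(2\cos^2\theta-1)$, and $\int_\Sigma\cos^2\theta\le2\ell$. Thus
\[
\sigma|\Sigma|+\frac g2\int_{-\ell}^\ell\zeta^2\le C(1+\sqrt\D)+\int_{-\ell}^\ell|N_1(x,0)|\,dx.
\]
From $(x,0)$ follow the rays with directions $e=(0,1)$ and $e=(-\operatorname{sgn}(x)\ell/L,1)$. Both leave $\Omega$ through $\Sigma$, where $|N|=\sigma$. Indeed, the second would reach the opposite side at a height between $L$ and $2L$, above the contact point. By \eqref{Nsym},
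\[
|\p_e(N\cdot e)|\ls|\sg u|+|e\cdot e_1|\,\zeta.
\]
We integrate along the rays and then in $x$. Since $\int\zeta$ is fixed and the slanted rays stay below height $2L$, we get $\int|N(x,0)\cdot e|\,dx\ls1+\sqrt\D$ for both directions. This controls $N_1(\cdot,0)$. Finally $\E\ls1+|\Sigma|+\int\zeta^2$ by \eqref{Edef}.
\end{proof}

\subsection{Profiles with small dissipation}

\begin{prop}\label{small}
There are universal $\ep_0>0$ and $M_0\ge1$ such that an admissible profile with $\D\le\ep_0$ satisfies $(G_{M_0})$, $\norm{(\nabla u,p)}_0\le1$, and
\[
\E+\norm{u}_1^2+\norm{p}_0^2\ls\D.
\]
\end{prop}
\begin{proof}
\emph{Step 1 -- Thickness.} Let $y_0\ge\min\zeta$, let $J$ be a component of $\{\zeta>y_0\}$, and suppose that $H=\sup_J\zeta-y_0\ge4|J|$. The interval $J$ contains at most one of $\pm\ell$. Let $x_0$ be that point if there is one, and any point of $J$ otherwise. Choose a smooth function $f$ that equals $0$ below $y_0$ and $H/2$ above $y_0+H$, with $0\le f_y\le1$ and $|f_{yy}|\le2/|J|$. Set
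\[
\varphi=\big(-(x-x_0)f_y,\ f\big)
\]
over $J$, and $\varphi=0$ elsewhere. Then $\varphi\in\cH$ is divergence free, $|\nabla\varphi|\ls1$, and $\nabla\varphi$ is supported in a set of area at most $H|J|$. On the part of $\Sigma$ over $J$,
\[
\tau\cdot\varphi'=f_y(1-2\cos^2\theta)-(x-x_0)f_{yy}\sin\theta\cos\theta\ge f_y-4\cos\theta,
\]
so $\int_\Sigma\tau\cdot\varphi'\ge H/2-4|J|$. Integrating by parts in \eqref{weak} and using the contact law gives
\[
\sigma\int_\Sigma\tau\cdot\varphi'+g\int_\Omega\varphi_2=\sum_\pm(\jg-\sw(V_\pm))\varphi_2(c_\pm)-\pp{u,\varphi}\le(|\jg|+C\sqrt\D)\frac H2.
\]
Since $\varphi_2\ge0$ and $|\jg|<\sigma$, we find $H\ls|J|$ if $\ep_0$ is small. The case $y_0=\min\zeta$ bounds $\max\zeta$, which takes care of the levels $y_0<\min\zeta$. Lemma \ref{john} now holds with universal constants.

\emph{Step 2 -- The pressure.} Define
\begin{equation}\label{rho}
\varrho(x)=\sigma(\sin\theta-\sin\theta_0)-g\int_{-\ell}^x\eta.
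\end{equation}
By \eqref{equil}, $\varrho$ differs from $R_2|_\Sigma$ by a constant, and $\varrho(\pm\ell)=\mp\sw(V_\pm)$. If $\varphi$ is vertical on $\Sigma$, the right side of \eqref{weak} is $\int\varphi_2\,\p_1\varrho\,dx$. Testing with $H^1_0$ and with $\xi$, and using Lemma \ref{john} and \eqref{Vbound}, we obtain $\norm{u}_1+\norm{p}_0\ls\sqrt\D$. Testing with $x\xi$ then gives $|\int\varrho\,dx|\ls\sqrt\D$.

\emph{Step 3 -- A trace inequality.} We claim that $\int_\Sigma f^2\ls\norm{f}_{H^1(\Omega')}^2$. Integration along vertical lines bounds $\int_\Sigma f^2\cos\theta$. Let $n$ be $N_2$ truncated at $\pm\sigma$. Then $\norm{\nabla n}_0\ls1$ by Step 2, and
\[
\sigma\int_\Sigma f^2\sin^2\theta\le\Big|\int_{\Omega^+}\p_1(f^2n)\Big|+\sigma\int_{\p\Omega'\setminus\Sigma}f^2\ls\norm{f}_{H^1(\Omega')}^2
\]
by Lemma \ref{john}(1). This proves the claim. We apply it to $R_2$ minus its mean. With Step 2 and $|\Sigma|\ls1$, this yields $\norm{\varrho}_{L^2(\Sigma)}\ls\sqrt\D$.

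\emph{Step 4 -- Convexity.} We have $|\p_1\eta|\cos\theta=|\sin(\theta-\theta_0)|/\cos\theta_0\ls|\tau-\tau_0|$. The convexity of $\mathscr I$ and \eqref{Edef} give
\[
\E\le\int_{-\ell}^\ell\big(\sigma(\sin\theta-\sin\theta_0)\p_1\eta+g\eta^2\big)=\int_{-\ell}^\ell\varrho\,\p_1\eta\ls\int_\Sigma|\varrho||\tau-\tau_0|\ls\sqrt{\D\E}.
\]
Thus $\E\ls\D$. Also $\norm{\eta}_{L^\infty}\le\norm{\p_1\eta}_{L^1}\ls\sqrt\E$. Together with \eqref{Vbound} and the contact law, this gives the rest of $(G_{M_0})$.
\end{proof}

We enlarge $M_0$ so that $\cos\theta_0\ge2/M_0$.

\subsection{The decay estimate}\label{sec_decay}

\begin{proof}[Proof of Theorem \ref{main_decay}]
Proposition \ref{small} gives \eqref{EDI} when $\D\le\ep_0$, and Proposition \ref{large} gives it otherwise. Along a solution we may differentiate $\mathscr I$, pairing $H^{1/2-s}$ with $H^{s-1/2}$. Taking $\varphi=u$ in \eqref{weak}, we find $\frac{d}{dt}\E=-\D\le-\lambda(\E+\E^2)$. Hence $e^{\lambda t}\E$ and $e^{\lambda t}\E/(1+\E)$ are nonincreasing, which is \eqref{decay}.
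\end{proof}

\section{Elliptic theory for the Stokes problem}\label{sec_ell}

\subsection{Rescaling}

For $0<s\le1/4$ let $\omega_s(r)$ be the supremum of $r^s[\tau]_{1/2+s}$ over arcs of $\Sigma$ of length at most $r$. It controls the oscillation of $\tau$ on such arcs. Moreover $\omega_s(kr)\le k^s\omega_s(r)$ for $k\le1$, and $\omega_s(kr)\le C(k,s)\omega_s(r)$ for $k\ge1$.

\begin{dfn}
Suppose that $(G_M)$ holds. The profile is \emph{$(M,r,s)$-regular}, where $0<r\le1$, if
\[
\norm{(\nabla u,p)}_0\le M\qquad\text{and}\qquad\omega_s(r)+r^s[(\nabla u,p)]_s\le1.
\]
It is \emph{flat at scale $\rho$} if $\rho+\omega_s(\rho)\le\delta_0$, where $\delta_0(M,s)$ is the small constant in Theorem \ref{elliptic}.
\end{dfn}

To rescale by $\rho$ is to divide lengths and times by $\rho$ and multiply $p$ by $\rho$. This preserves $\D$, $\norm{(\nabla u,p)}_0$ and the contact law. It replaces $\beta$ by $\rho\beta$ and $G$ by $G_\rho(y)=\rho G(\rho y)$. In the new variables Lemma \ref{john} gives
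\begin{equation}\label{scaled}
\rho\norm{\varphi}_0+\rho^{1/2}\norm{\varphi}_{L^2(\Sigma_s)}+\rho^{1/4}\norm{\varphi}_{L^4(\Sigma_s)}\ls\norm{\nabla\varphi}_0\simeq\pp{\varphi,\varphi}^{1/2}\quad\text{on }\cH.
\end{equation}
We use $\norm{\nabla\varphi}_0$ as the norm of $\cH$. The right inverse of $\dv$ in Lemma \ref{john}(3) is then bounded uniformly in $\rho$.

Suppose the profile is flat at scale $\rho$, and rescale. Then $\theta$ varies by at most $1/(10M)$ on arcs of length $\Lambda$, where $\Lambda$ is as large as we wish if $\delta_0$ is small. Two points of $\Sigma$ at distance at most $\Lambda/10$ are joined by an arc shorter than $\Lambda$. Otherwise, since $\Sigma$ is a graph, each subarc of length $\Lambda$ between them would contain a point with $\cos\theta\le1/10$. Then $\sin\theta$ would keep its sign and exceed $1/2$ in modulus, and the heights of the points would differ by at least $\Lambda/2$. Similarly, by $(G_M)$, only the two end arcs come within $\Lambda/(10M)$ of the side walls.

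It follows that $\Omega$ is covered, with bounded overlap, by \emph{patches} of size $\simeq1$. Each is a disc, or the image of a half-disc or a convex sector under a chart $\Theta$ whose gradient is within $C\delta_0$ of a rotation in $H^{1+s}$. The charts are obtained by writing the boundary locally as a graph and extending the graph function. Hence the trace, extension and product estimates hold uniformly in $\rho$.

\subsection{The Stokes problem in $\Omega$}

\begin{thm}\label{elliptic}
There are $s_0(M)\in(0,1/4]$ and, for $0<s\le s_0(M)$, constants $\delta_0(M,s)>0$ with the following property. Let the profile be flat at scale $\rho$, and rescale. Let $(v,q)\in\cH\times L^2$ and $\dv v\in H^s$, and consider the bound
\begin{equation}\label{force}
\Big|\int_\Omega\T(q,v):\nabla\varphi\Big|\le A\norm{\varphi}_{1-s}.
\end{equation}
\begin{enumerate}
\item If \eqref{force} holds for all $\varphi\in\cH$, then
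\[
\norm{(\nabla v,q)}_s\ls A+\norm{\dv v}_s+\norm{(\nabla v,q)}_0.
\]
\item If \eqref{force} holds for those $\varphi\in\cH$ that are tangent to $\Sigma$, and $v-X$ is tangent to $\Sigma$ for some $X\in\cH$, then the same is true with $\norm{\nabla X}_s+\norm{v-X}_{L^2(\Sigma)}$ added on the right.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{Step 1 -- A triangle.} On a fixed triangle let $H^a_\nu$, $1/2<a<3/2$, consist of the $H^a$ fields tangent to two given sides, or to all three. Near a vertex the normal components to the adjacent sides are independent coordinates, each subject to a Dirichlet condition on at most one side. So these spaces form a complex interpolation scale. The operator
\[
(v,q)\mapsto\Big(\int\T(q,v):\nabla(\cdot),\ \dv v+\int q\Big),\qquad H^{1+a}_\nu\times H^a\to(H^{1-a}_\nu)^*\times H^a,
\]
is bounded for $|a|<1/2$. It is invertible for $a=0$, by Korn's inequality and the solvability of the divergence equation. By Shneiberg's theorem \cite{Sn,KM}, an operator that is bounded on a complex interpolation scale and invertible at an interior point is invertible nearby, with consistent inverses. Thus there is $s_0>0$ such that the operator is invertible for $0\le a\le s_0$. By Neumann series this persists under perturbations that are small at both $a=0$ and $a=s$. In particular one $s_0$ serves for the compact range of angles allowed by $(G_M)$.

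\emph{Step 2 -- Localization.} In case (2) we replace $v$ by $v-X$. On the $j$th patch we subtract from $v$ a field $v_j$ that respects the boundary conditions. On the curved bottom, $v_j$ is a suitable multiple of an extension of the wall tangent, whose gradient is $O(\rho)$ in $H^s$. On patches meeting $\Sigma$ in case (2), $v_j=0$. Elsewhere $v_j$ is the mean of $v$, or its vertical part if the patch meets a side wall. By the Poincar\'e inequality and \eqref{scaled}, the local norms $\norm{v-v_j}_1+\norm{\nabla v_j}_s$ are bounded in $\ell^2$ by the right side of the asserted estimate.

Let $\chi_j$ be a cutoff for the patch. Testing \eqref{force} with $\chi_j\varphi$ shows that $(\chi_j(v-v_j),\chi_jq)$ solves a Stokes problem with data in $(H^{1-s})^*\times H^s$. The norms of these data are bounded in $\ell^2$ in the same way. We transfer the problem to a triangle, sending a field $w$ to $(\nabla\Theta)^{-1}w\circ\Theta$, which preserves tangency. By \eqref{product} the resulting operator is within $C\delta_0$ of the one in Step 1, for $a=0$ and $a=s$. We apply Step 1 and sum the squares.
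\end{proof}

Applied to \eqref{weak}, part (1) gives, in rescaled variables,
\begin{equation}\label{traction}
\norm{(\nabla u,p)}_s\ls1+\norm{\tau'}_{s-1/2}+\norm{(\nabla u,p)}_0.
\end{equation}
So every profile is $(M,r,s)$-regular for $M$ large, then $s$ small, then $r$ small. These parameters are locally uniform along a solution. After pulling back to a fixed domain, $(u,p)\in H^1\times L^2$ depends continuously on $\zeta\in H^{3/2+s}$. By interpolation it does so in $H^{1+a}\times H^a$ for $a<s$. In particular $V_\pm$ and $\D$ depend continuously on the profile.

\subsection{A universal gain of regularity}

The exponent $s$ of a given solution may be very small. The next lemma allows us to replace it by a universal one.

\begin{lem}\label{gain}
After decreasing $s_0(M)$, there is $\delta_1(M)>0$ with the following property. Suppose that $(G_M)$ holds and that some $X\in\cH\cap W^{1,4}$ satisfies $(u-X)\cdot\nu=0$ and $|u-X|\le\delta_1$ on $\Sigma$. Then $\tau\in H^{1/2+s_0}$ and $(\nabla u,p)\in H^{s_0}$.
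\end{lem}
\begin{proof}
Let $w=u-X$ and $f=|\nabla u|+|p|$. We work so close to $\Sigma$ that $|w|\le2\delta_1$ and $|N|\simeq1$. We use sets $B=\Omega\cap B(z,r)$ with $r$ so small that their Lipschitz character depends only on $M$. It suffices to consider four types: interior discs, discs centered on a wall and away from $\Sigma$, discs centered on $\Sigma$ and away from the walls, and discs centered at $c_\pm$. In the third case write $w=\alpha N+\alpha_1N^\perp$, and note that $\alpha_1=0$ on $\Sigma$. With bars denoting means over $B$, define in the four cases
\[
\tilde w=w-\bar w,\qquad w-\bar w_2e_2,\qquad w-\bar\alpha N,\qquad w.
\]
Then $\tilde w$ is tangent to $\p\Omega$ in $B$. Let $f_0=1+\norm{u}_{L^\infty}+|\nabla X|\in L^4$. Since $|\nabla N|\ls f+1$, the Sobolev--Poincar\'e inequality gives
\[
\norm{\tilde w}_{L^2(B)}\ls\norm{f+f_0}_{L^1(B)},\qquad|\nabla\tilde w-\nabla u|\ls\delta_1f+f_0.
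\]
We test \eqref{weak} with $\chi^2\tilde w$, where $\chi$ is a cutoff for $B$. The right side vanishes, and $p$ may be replaced by $p-\bar p$. We use Korn's inequality for $\chi\tilde w$, and the bound $\norm{p-\bar p}_0\ls\norm{\nabla u}_0$ on $B$ and on the concentric set $\frac12B$. For every $\ep>0$ this gives
\[
r^{-2}\int_{\frac12B}f^2\le(\ep+C\delta_1)r^{-2}\int_Bf^2+C_\ep\Big(r^{-2}\int_Bf\Big)^2+C_\ep r^{-2}\int_Bf_0^2.
\]
When $\ep+C\delta_1$ is small, such a reverse H\"older inequality implies $f\in L^q$ near $\Sigma$, with $q>2$ depending only on the constants, hence only on $M$. This is Gehring's lemma in the form of \cite[Chapter V, Proposition 1.1]{Gia}. Thus $N\in W^{1,q}$ near $\Sigma$, and its trace $\sigma\tau$ lies in $W^{1-1/q,q}\subset H^{1/2+s_0}$ if $s_0<1/2-1/q$. We conclude with \eqref{traction}.
\end{proof}

We may assume that $s_0$, $\delta_0$ and $\delta_1$ are nonincreasing in $M$.

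\section{Local theory}\label{sec_local}

The goal of this section is the following theorem. Its constants are independent of $r$ and of the slope.

\begin{thm}\label{local}
Two solutions with the same datum agree as long as both exist. Let $M\ge M_0$ and $0<s\le s_0(M)$. There are $c,C>0$, depending only on $M$ and $s$, such that for each admissible $(M,r,s)$-regular datum there is a $C^1$ map $\Phi:\Sigma\times[0,cr]\to\R^2$, with $\Phi(\cdot,0)=\mathrm{id}$, that has the following properties.
\begin{enumerate}
\item $|\Phi'-\tau|\le\min\{C(t/r)^{s/2},1/(4M)\}$. As long as $\Phi_1'>0$, the curves $\Phi(\Sigma,t)$ are the graphs of a solution.
\item On these graphs $X=\p_t\Phi\circ\Phi^{-1}$ satisfies $(u-X)\cdot\nu=0$ and $|u-X|\le\delta_1(M)$. For $t>0$ it extends to a field in $\cH\cap W^{1,4}$. The oscillation of $\p_t\Phi(\cdot,t)-\p_t\Phi(\cdot,0)$ on arcs of length $r$ is at most $C(t/r)^{s/2}$.
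\item If the solution exists on $[0,cr]$ and $d^2:=r^{-1}\int_0^{cr}\D\,dt\le1/C$, then at time $cr$
\[
\sqrt\D+r^s[(\nabla u,p)]_s\le Cd,\qquad\omega_s(2r)\le C(d+r).
\]
\end{enumerate}
\end{thm}

We rescale by $\rho=\delta r$, with $\delta=\delta(M,s)$ small, so that the datum is flat at scale $\rho$. Below, $\Omega,\Sigma,\tau,\nu,u^0,p^0,V^0_\pm$ refer to the rescaled datum. Implicit constants do not depend on $\delta$ until it is fixed.

\subsection{A moving frame}

Choose a field $e$ on $\Sigma$, bounded together with its arclength derivatives, such that $e\cdot\nu\gtrsim1$ and $e=e_2$ on the two corner patches. Extending $he$ in the charts gives a linear operator $\ext$ with
\[
\ext h=he\text{ on }\Sigma,\qquad\ext h\cdot\nu=0\text{ on }\Sigma_s,\qquad\norm{\ext h}_{a+1/2}\ls\norm{h}_a\quad(1/4\le a\le3/2+s).
\]
We arrange that $\ext h$ is supported in a thin layer along $\Sigma$.

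Let $\{\chi_j\}$ be a smooth partition of unity subordinate to the patches, with a single nonzero member near each $c_\pm$. In each patch choose a disc of radius $\simeq1$ away from $\p\Omega$ and from the layer. Let $\bar\varphi_j$ be the mean of $\varphi$ on that disc, or its vertical part if the patch meets a side wall. Define
\[
\Pi\varphi=\chi(\rho y)\sum_j\chi_j\bar\varphi_j,
\]
where the smooth function $\chi$ is $0$ below $1/(3M)$ and $1$ above $2/(3M)$. Then $\Pi\varphi\in\cH$ is constant near $c_\pm$. By the Poincar\'e inequality and \eqref{scaled},
\begin{equation}\label{Pi}
\norm{\nabla\Pi\varphi}_3+\norm{\varphi-\Pi\varphi}_{H^{1/2}(\Sigma)}\ls\norm{\nabla\varphi}_0,\qquad\norm{\Pi\varphi}_4\ls\norm{\varphi}_0,\qquad\Pi\ext=0.
\end{equation}
We have $[\nabla u^0]_s\le\delta^s$. The fractional Hardy inequality at scale $r$ shows that the $L^2$ norm of $\nabla u^0$ on the patches along $\Sigma$ is also $O(\delta^s)$. Therefore
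\begin{equation}\label{slow}
\norm{u^0-\Pi u^0}_{H^{1/2+s}(\Sigma)}\ls\delta^s.
\end{equation}

We seek the fluid domain as the image of $\Omega$ under
\[
\Phi=\mathrm{id}+\Psi,\qquad\Psi=\psi+\ext h,\qquad\psi(t)=\int_0^t\Pi w,\qquad w=u\circ\Phi.
\]
This map fixes the bottom and slides along the side walls, so it preserves $\cH$. We write $w=u^0+v$ and $p\circ\Phi=p^0+q$, and in this section we denote the contact velocities by $V^0_\pm+V_\pm$. Set
\[
\A=(\nabla\Phi)^{-T},\quad J=\det\nabla\Phi,\quad\mathbf t=\frac{\Phi'}{|\Phi'|},\quad\mathbf b=\frac{\mathbf t^\perp}{e\cdot\mathbf t^\perp},\quad b=\frac\nu{e\cdot\nu},\quad m=(e\cdot\nu)^2.
\]
Let $\T_\A$ be $\T$ with $\nabla w$ replaced by $\nabla w\A^T$. Then \eqref{system} becomes $\A:\nabla w=0$, $\p_th=\mathbf b\cdot(w-\Pi w)$, and
\begin{multline}\label{ale}
\int_\Omega J\,\T_\A(p^0+q,w)\A:\nabla\varphi+\rho\beta\int_{\Sigma_s}(1+\p_2\Psi_2)w\cdot\varphi+\int_\Sigma G_\rho(\Phi_2)(\Phi')^\perp\cdot\varphi\\
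+\sum_\pm\big(\sw(V^0_\pm+V_\pm)-\jg\big)W_\pm+\sigma\br{\mathsf d\mathbf t,\bphi}=0
\end{multline}
for all $\bphi=(\varphi,W)\in\cK:=\cH\times\R^2$. Here
\[
\br{\mathsf df,\bphi}=-\int_\Sigma f'\cdot\varphi+\sum_\pm\pm f_2(c_\pm)W_\pm,
\]
and the terms containing $W$ express the contact law. We treat $\bv=(v,V)\in\cK$ as the unknown. The identity $V_\pm=v_2(c_\pm)$ will follow from the equations.

\subsection{Spaces on the free surface}

Let $\varsigma_\pm\ge1$ be the norm on $\cK$ of the functional $\bphi\mapsto W_\pm-(\Pi\varphi)_2(c_\pm)$. It is not bounded as $\rho\to0$, so we build it into the norms. Define $Z=H^{1/2}(\Sigma)\times\R^2$ and $B:\cK\to Z$ by
\[
\norm{(\phi,W)}_Z^2=\norm{\phi}_{1/2}^2+\sum_\pm\varsigma_\pm^{-2}W_\pm^2,\qquad
B\bphi=\big(b\cdot(\varphi-\Pi\varphi),\ W_\pm-(\Pi\varphi)_2(c_\pm)\big).
\]
The operator $B$ is uniformly bounded by \eqref{Pi}. It also has a uniformly bounded right inverse. To match the last two components we use maximizers for $\varsigma_\pm$, separated by cutoffs in $\rho x$; these cutoffs are bounded on $\cH$ by \eqref{scaled}. We then correct the first component using $B(\ext\phi,0)=(\phi,0)$.

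We regard $H^a(\Sigma)$, $a>1/2$, as a dense subspace of $Z$ through $k\mapsto(k,k(c_\pm))$. Then, with uniformly equivalent norms,
\begin{equation}\label{interp}
[Z,H^1]_{2s}=H^{1/2+s}.
\end{equation}
For one inclusion, project onto the first component and use the density of $H^1$. For the other, subtract a smooth function carrying the endpoint values and use $H_0^{1/2+s}=[H^{1/2}_{00},H^1_0]_{2s}$; see \cite{LM}.

Let $Y$ be the space of $f\in L^2(\Sigma)$ with $f'\in(H^{1/2})^*$. Such functions have endpoint values, defined by integration by parts against $H^1$. We set
\[
\norm{f}_Y=\norm{f}_0+\norm{f'}_{(H^{1/2})^*}+\sum_\pm\varsigma_\pm|f(c_\pm)|.
\]
Smooth functions are dense in $Y$. We have $\norm{f}_{1/2}\ls\norm{f}_Y$, and $\norm{f}_Y\ls\norm{f}_{1/2+s}$ if $f(c_\pm)=0$. Functions $a$ that are uniformly locally in $H^{1/2+s}$ are multipliers on $Y$. This follows from \eqref{product} and the identity $\br{(af)',\phi}=\br{f',a\phi}+\br{a',f\phi}$. Integration by parts gives
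\begin{equation}\label{dsplit}
\br{\mathsf df,\bphi}=-\br{f',\varphi-\Pi\varphi}+\sum_\pm\pm f_2(c_\pm)\big(W_\pm-(\Pi\varphi)_2(c_\pm)\big)+\int_\Sigma f\cdot(\Pi\varphi)',
\end{equation}
and hence $\norm{\mathsf df}_{\cK^*}\ls\norm{f}_Y$.

Finally let $\V=\{h\in H^1:h'\in Y\}$, with norm $\norm{h}_1+\norm{h'}_Y$. Give $H^1(\Sigma)$ the inner product $\int(\sigma mh'k'+hk)$. It extends continuously to $k\in Z$ exactly when $h\in\V$, and the extension is
\[
\br{\cL h,(\phi,W)}=-\sigma\br{(mh')',\phi}+\int_\Sigma h\phi+\sigma\sum_\pm\pm(mh')(c_\pm)W_\pm.
\]
Thus $\cL:\V\to Z^*$ is an isomorphism with uniform bounds, and $\V\subset H^1\subset Z$ is a Gelfand triple.

\subsection{The linear problem}

For $\bv,\bphi\in\cK$ set $\pp{\bv,\bphi}=\pp{v,\varphi}+\sum_\pm\sw'(V^0_\pm)V_\pm W_\pm$. This form is coercive by \eqref{Vbound} and \eqref{scaled}. We consider the following problem for $z=(\bv,q,h)$:
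\begin{equation}\label{linear}
\begin{cases}
\pp{\bv,\bphi}-\int_\Omega q\dv\varphi+\br{\cL h,B\bphi}=\br{F^1,\bphi}\quad\text{for all }\bphi\in\cK\\
\dv v=F^2\\
\p_th=B\bv+F^3\text{ in }Z,\qquad h(0)=0.
\end{cases}
\end{equation}
We measure $z$ and $F=(F^1,F^2,F^3)$ at two levels:
\begin{align*}
|z|_0&=\norm{\bv}_\cK+\norm{q}_0+\norm{h}_\V,&|z|_s&=|z|_0+\norm{(\nabla v,q)}_s+\norm{h}_{3/2+s},\\
|F|_0&=\norm{F^1}_{\cK^*}+\norm{F^2}_0+\norm{F^3}_Z,&|F|_s&=|F|_0+\norm{F^1}_*+\norm{F^2}_s+\norm{F^3}_{1/2+s}.
\end{align*}
Here $\norm{F^1}_*$ is the supremum of $\br{F^1,(\varphi,0)}$ over $\varphi\in\cH$ with $\norm{\varphi}_{1-s}\le1$. For $f=z$ or $F$, continuous on $[0,T]$ with respect to $|\cdot|_s$, let
\[
\tn{f}=\sup_{[0,T]}|f|_s+\Big(\int_0^Tt^{1-2s}|\p_tf|_0^2\,dt\Big)^{1/2}.
\]
Note that $|f(t)-f(0)|_0\ls t^s\tn{f}$.

\begin{prop}\label{linprop}
Let $T\le1$. Every solution of \eqref{linear} with $|z|_0\in L^2(0,T)$ satisfies
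\begin{equation}\label{basic}
\sup_{[0,T]}\norm{h}_1^2+\int_0^T|z|_0^2\ls\int_0^T|F|_0^2.
\end{equation}
If $\tn{F}<\infty$ and $F^1(0)=F^2(0)=0$, then there is a solution with $z(0)=0$, $V_\pm=v_2(c_\pm)$, and
\begin{equation}\label{maxreg}
\tn{z}+\tn{(0,0,\p_th)}\ls\tn{F}.
\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1 -- Coercivity.} Given $h$, $F^1$ and $F^2$, the first two equations determine $(\bv,q)\in\cK\times L^2$, with uniform bounds. Let $(\bv_h,q_h)$ be the solution for $F=0$, and let $Ah=-B\bv_h$. Then $\br{\cL h_1,Ah_2}=\pp{\bv_{h_1},\bv_{h_2}}$, so $A:\V\to Z$ comes from a symmetric nonnegative form.

The right inverse of $B$ gives $\norm{h}_\V\ls\norm{\bv_h}_\cK+\norm{q_h}_0$. By Lemma \ref{john}(3) we may take $\varphi$ with $\dv\varphi=q_h$ and $\varphi=ce_2$ on $\Sigma$. We set $W_\pm=c$. Then $B\bphi$ is the function $b\cdot(ce_2-\Pi\varphi)$, whose $H^{1/2+s}$ norm is $\ls\norm{q_h}_0$ by \eqref{Pi}. Using \eqref{interp}, we get
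\[
\norm{q_h}_0\ls\norm{\bv_h}_\cK+\norm{h}_\V^{1-2s}\norm{h}_1^{2s}.
\]
Hence $\norm{h}_\V^2\simeq\pp{\bv_h,\bv_h}+\norm{h}_1^2$.

\emph{Step 2 -- Time regularity.} The problem is now $\p_th+Ah=f$, where $f$ depends linearly on $F$ and $\norm{f}_Z\ls|F|_0$. The usual energy estimate is \eqref{basic}. For the second assertion, note that $f(0)=F^3(0)$. We solve $\p_tk+Ak=\p_tf$ with $k(0)=F^3(0)$, and put $h=\int_0^tk$. Maximal regularity with power weights \cite{PS} gives
\[
\sup\norm{k}_{[Z,H^1]_{2s}}^2+\int_0^Tt^{1-2s}\big(\norm{k}_\V^2+\norm{\p_tk}_Z^2\big)\ls\norm{k(0)}_{[Z,H^1]_{2s}}^2+\int_0^Tt^{1-2s}\norm{\p_tf}_Z^2,
\]
with $k$ continuous in the interpolation space. The constant is uniform, since the spectral theorem reduces the estimate to scalar equations. By \eqref{interp} this bounds every term in \eqref{maxreg} except $\norm{(\nabla v,q)}_s$ and $\norm{h}_{3/2+s}$.

\emph{Step 3 -- Space regularity.} If $\varphi$ is tangent to $\Sigma$, then $B(\varphi,0)$ is the function $-b\cdot\Pi\varphi$, so $|\br{\cL h,B(\varphi,0)}|\ls\norm{h}_\V\norm{\varphi}_0$. Also $v-X$ is tangent to $\Sigma$ for $X=\Pi v+\ext(k-F^3)$. Theorem \ref{elliptic}(2) therefore bounds $\norm{(\nabla v,q)}_s$. Testing with $(\ext\phi,0)$ then bounds $(mh')'$ in $(H^{1/2-s})^*$, and hence $h$ in $H^{3/2+s}$. These linear estimates also give continuity in time.

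Finally, $B\bv=k-F^3$ lies in $H^{1/2+s}$, so its last two components are the endpoint values of its first. At $c_\pm$ we have $b_2=1$ and $v_1=0$. Hence $V_\pm=v_2(c_\pm)$.
\end{proof}

\subsection{The nonlinear terms}

Since the datum is admissible, \eqref{ale} holds with $z=0$ and $\psi=0$. Subtracting this identity puts the nonlinear problem in the form \eqref{linear}, with
\[
F=\big(0,0,b\cdot(u^0-\Pi u^0)\big)+\cN(\sz),\qquad\sz=(z,\psi),\qquad\cN(0)=0.
\]
Let $Q=\mathbf t-\tau-mh'b$. Applying \eqref{dsplit} to $f=mh'b$, we find
\begin{align*}
-\br{\cN^1,\bphi}={}&\int_\Omega\big(J\,\T_\A(p^0+q,w)\A-\T(p^0+q,w)\big):\nabla\varphi\\
&+\rho\beta\int_{\Sigma_s}\p_2\Psi_2\,w\cdot\varphi+\int_\Sigma\big(G_\rho(y)\Psi'+g\rho^2\Psi_2\Phi'\big)^\perp\cdot\varphi\\
&+\sum_\pm\big(\sw(V^0_\pm+V_\pm)-\sw(V^0_\pm)-\sw'(V^0_\pm)V_\pm\big)W_\pm+\sigma\br{\mathsf dQ,\bphi}\\
&-\sigma\br{b',mh'(\varphi-\Pi\varphi)}+\int_\Sigma\big(\sigma mh'b\cdot(\Pi\varphi)'-hb\cdot(\varphi-\Pi\varphi)\big),
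\end{align*}
and
\[
\cN^2=(I-\A):\nabla w,\qquad\cN^3=\big((\mathbf b-b)\cdot(w-\Pi w),\,0\big).
\]
The first component of $\cN^3$ vanishes at $c_\pm$, so $\cN^3\in H^{1/2+s}\subset Z$. Write $|\sz|_a=|z|_a+\norm{\nabla\psi}_3$.

\begin{lem}\label{nonlin}
For $a\in\{0,s\}$ and $|\sz|_s$ small,
\begin{align}
|D\cN(0)\sz_1|_a&\ls\delta^s|z_1|_a+\norm{h_1}_{3/2+a-s/2}+\norm{\nabla\psi_1}_3,\label{DN}\\
|D^2\cN(\sz)(\sz_1,\sz_2)|_a&\ls|\sz_1|_s|\sz_2|_a.\label{D2N}
\end{align}
\end{lem}
\begin{proof}
We use \eqref{product} throughout, and the fact that smooth functions act on the algebras $H^{1+s}(\Omega)$ and $H^{1/2+s}(\Sigma)$.

\textbf{Bulk terms:} The first integrand in $\cN^1$, and $\cN^2$, involve a smooth function of $\nabla\Psi$ vanishing at $0$, multiplied by $(\nabla w,p^0+q)$. This product must be estimated in $H^a$. Its linear part is $\ls\norm{\nabla\Psi}_{1+a-s/2}\norm{(\nabla u^0,p^0)}_s$. Its second derivative is bounded using $H^{1+s}\cdot H^a\subset H^a$ and $H^s\cdot H^{1+a}\subset H^a$.

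\textbf{Friction and gravity:} These terms are at most quadratic. By \eqref{scaled} and $|G_\rho|\ls\rho$ they are bounded by
\[
\rho^{3/4}\norm{\nabla\Psi}_{L^2(\Sigma_s)}\norm{\nabla w}_0\norm{\varphi}_{L^4(\Sigma_s)}+\rho\big(\norm{\Psi'}_{L^2(\Sigma)}+\norm{\nabla\Psi}_0\norm{\Phi'}_{L^\infty}\big)\norm{\varphi}_{L^2(\Sigma)}.
\]
Both $\rho^{3/4}\norm{\varphi}_{L^4(\Sigma_s)}$ and $\rho\norm{\varphi}_{L^2(\Sigma)}$ are $\ls\min\{\norm{\nabla\varphi}_0,\norm{\varphi}_{1-s}\}$.

\textbf{Contact law:} This term has no linear part, and $\sw''$ is bounded on the relevant interval by \eqref{Vbound}.

\textbf{Surface tension:} It suffices to estimate $Q$ in $Y$, and also in $H^{1/2+s}$ when $a=s$. The linear part of $Q$ is $(\nu\cdot(\psi'+he'))\nu$. It vanishes near $c_\pm$, so both norms are $\ls\norm{\nabla\psi}_3+\norm{h}_1$. The rest of $Q$ is a smooth function of $(\tau,\Psi')$ that vanishes to second order at $\Psi'=0$. For it, \eqref{D2N} follows from the multiplier property of $Y$ and $\norm{\Psi'}_Y\ls|\sz|_0$.

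\textbf{The last line of $\cN^1$:} These terms are linear. We have $b'\in H^{s-1/2}$ uniformly locally, and
\[
\norm{h'(\varphi-\Pi\varphi)}_{1/2-s}\ls\norm{h'}_{1/2+a-s/2}\norm{\varphi-\Pi\varphi}_{1/2-a}
\]
on each arc of unit length. We sum by Cauchy--Schwarz. The remaining integral involves only $\norm{h}_1$.

\textbf{Transport:} The function $\mathbf b-b$ is smooth in $\Psi'$ and vanishes at $\Psi'=0$. We use $H^{1/2+s}\cdot H^{1/2+a}\subset H^{1/2+a}$. The linear part has the factor $u^0-\Pi u^0$, and \eqref{slow} gives the term $\delta^s|z_1|_a$.
\end{proof}

By interpolation, for each $\ep>0$ we may take $\delta$ and $\ep_1$ so small that
\begin{equation}\label{absorb}
|D\cN(\sz)\sz_1|_a\le\ep|z_1|_a+C_\ep\big(\norm{h_1}_0+\norm{\nabla\psi_1}_3\big)\qquad\text{whenever }|\sz|_s\le2\ep_1.
\end{equation}

\subsection{Construction and smoothing}

\begin{proof}[Proof of Theorem \ref{local}]
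\emph{Step 1 -- Existence.} Consider the set of $z$ with $z(0)=0$ and $\tn{z}+\tn{(0,0,\p_th)}\le\ep_1$. Given such a $z$, we form $\psi=\int_0^t\Pi(u^0+v)$ and $F$, and solve \eqref{linear}. The quantities $\norm{\p_th}_0$ and $\norm{\nabla\p_t\psi}_3$ are bounded pointwise in time. Hence the terms multiplying $C_\ep$ in \eqref{absorb} gain a factor $T^{1/2}$ in both parts of $\tn{\cdot}$. For differences we write
\[
\p_t\big(\cN(\sz_1)-\cN(\sz_2)\big)=D\cN(\sz_1)\p_t(\sz_1-\sz_2)+\big(D\cN(\sz_1)-D\cN(\sz_2)\big)\p_t\sz_2
\]
and use \eqref{D2N} on the last term. By \eqref{maxreg} and \eqref{slow}, our map has Lipschitz constant $\ls\ep+\ep_1+C_\ep T^{1/2}$, and the image of $0$ has norm $\ls\delta^s+C_\ep T^{1/2}$. We choose $\ep$, then $\ep_1$, then $\delta$ and $T$ small, all in terms of $M$ and $s$. The contraction principle gives a fixed point, and we set $c=\delta T$.

Let $k=\p_th$. The functions $\Psi'$ and $k-k(0)$ are $O(\ep_1)$ in $H^{1/2+s}$ and $O(t^s)$ in $H^{1/2}$. They are therefore $O(\min\{\ep_1,t^{s/2}\})$ in $L^\infty$. Also $\p_t\Phi=\Pi w+\ext k$, $|\nabla\Pi v|\ls t^s$, and $|w-\p_t\Phi|\ls\ep_1$ on $\Sigma$. This gives the bounds in (1) and (2).

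Since $\Psi=0$ for $y\le0$, we have $|\Psi|\ls\ep_1y$. So the surface stays above $y=0$ and the contact points stay below the rim. While $\Phi_1'>0$ on $\Sigma$, the local diffeomorphism $\Phi$ is injective on $\p\Omega$, and hence on $\Omega$. The graph function $\zeta$ is then $C^1$, and $(\zeta,\p_t\zeta)$ is locally bounded in $H^{3/2+s}\times H^{1/2+s}$. It is thus a solution, with any exponent less than $s$.

\emph{Step 2 -- Uniqueness.} Take any solution with the given datum, and decrease $s$ so that it has the regularity of exponent $2s$ near $t=0$. We write it in the moving frame. The map $\Pi$ has finite rank and sees only interior discs on which $\ext h=0$. So $\p_t\psi=\Pi(u\circ(\mathrm{id}+\psi))$ is an ordinary differential equation with continuous right side, and it has a local solution. The implicit function theorem then gives a $C^1$ function $h$ such that $\mathrm{id}+\psi+he$ maps $\Sigma$ onto the free surface. Differentiating this relation shows that $h$ is bounded in $H^{3/2+2s}$.

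By interpolation, the resulting $\sz$ satisfies $|\sz|_s\to0$ as $t\to0$. We apply \eqref{basic} and \eqref{absorb}, with $a=0$, to its difference from the fixed point. Gronwall's lemma shows that they agree for a short time. Repeating this from later times proves uniqueness.

\emph{Step 3 -- Smoothing.} The triple $t\p_tz$ solves \eqref{linear} with right side $tD\cN(\sz)(\p_tz,\Pi w)+(0,0,k)$. Let $\mathbf w=(w,V^0+V)$, so that $\norm{\mathbf w}_\cK^2\simeq\D$. Since $k=B\mathbf w+\cN^3$, we have $\norm{k}_Z+\norm{\nabla\Pi w}_3\ls\norm{\mathbf w}_\cK$. Then \eqref{basic} and \eqref{absorb} give
\[
\sup_{[0,T]}\norm{tk}_1^2+\int_0^T|t\p_tz|_0^2\ls\int_0^T\norm{\mathbf w}_\cK^2.
\]
In particular $\ext k\in H^{3/2}\subset W^{1,4}$ for $t>0$, which completes (2). In the setting of (3) we obtain $\norm{k(T)}_1+\sqrt{\D(T)}\ls d$.

For small $d$, Proposition \ref{small} applies at time $T$. It gives $(G_M)$ and $\norm{p}_0\ls d$. The surface is still flat at scale $\rho$, because $\delta$ and $\ep_1$ are small. The right side of \eqref{weak} vanishes for $\varphi$ tangent to the surface. So Theorem \ref{elliptic}(2), applied on $\Omega(T)$ with $X=\p_t\Phi\circ\Phi^{-1}$, gives $\norm{(\nabla u,p)}_s\ls d$. Then $\norm{\nabla R}_s\ls d$. The trace theorem and the identity $\sigma\tau'=R'+G_\rho\nu$ give $[\tau]_{1/2+s}\ls d+\rho$ on arcs of unit length. Undoing the scaling proves (3).
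\end{proof}

Near equilibrium we can control one more time derivative, using Angenent's parameter trick \cite{Ang}.

\begin{lem}\label{timeder}
In Theorem \ref{local}, suppose also that $|\p_1\zeta|\le M$ and that $\norm{u^0}_{1+s}$ is sufficiently small in terms of $M,r,s$. Then there are $t_*,C>0$, depending only on $M,r,s$, such that $\norm{\p_t\zeta(t_*)}_1+\norm{\p_t^2\zeta(t_*)}_1\le C\norm{u^0}_{1+s}$.
\end{lem}
\begin{proof}
Fix $\rho$ and repeat the construction with $e=e_2$ and $\Pi=0$, so that $h=\zeta-\zeta(0)$. Now \eqref{Pi} holds with a constant depending on $\rho$, and the smallness of $u^0$ replaces \eqref{slow}. As $\psi=0$, the fixed point has norm $\ls\norm{u^0}_{1+s}$.

For $\alpha<1$ near $1$, the function $z_\alpha(t)=z(\alpha t)$ solves the same problem with $(1-1/\alpha)\p_th_\alpha$ added to $F^3$. The contraction estimate bounds the norm of $(z-z_\alpha)/(1-\alpha)$ by $C\norm{u^0}_{1+s}$. Letting $\alpha\to1$, we find that $\p_t(tk)$, like $k$, obeys this bound in $L^2(T/2,T;\V)\cap H^1(T/2,T;Z)$. This space embeds in $C([T/2,T];H^1)$.
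\end{proof}

\section{Global existence and decay}\label{sec_global}

\begin{proof}[Proof of Theorem \ref{main_global}]
Every profile is regular for suitable parameters, so Theorem \ref{local} gives a unique maximal solution. We may assume $\E(0)>0$. Let $s=s_*=s_0(M_0)$, and let $c$ be the constant of Theorem \ref{local} for $M_0$ and $s$. We will choose universal constants in the following order: $r_*$ small, $\ep\le\ep_0$ small, and $K$ large. Assume that $T_{\max}>K\E_*$.

\emph{Step 1 -- A good time.} Put $t_1=\E_*$. By \eqref{decay}, $\E(t_1)\ls\E_*$. Hence $t_2=t_1+\E(t_1)/\ep\le K\E_*/2$ for large $K$. For $t\ge t_2$ we have $\E(t)+\ep t\ge\E(t_1)+\ep t_1$. So the minimum of $\E(t)+\ep t$ over $[t_1,T_{\max})$ is attained at some $t_0\le t_2$. This means that
\begin{equation}\label{sun}
\int_{t_0}^t\D\le\ep(t-t_0)\qquad\text{for }t_0\le t<T_{\max}.
\end{equation}
In particular $\D(t_0)\le\ep$. Proposition \ref{small} gives $(G_{M_0})$ at time $t_0$, and $\E(t_0)\ls\ep$.

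Apply Theorem \ref{local} from a time slightly before $t_0$, with whatever parameters the solution has there. By part (2), the hypotheses of Lemma \ref{gain} hold at $t_0$ with $M=M_0$. Hence $\zeta(t_0)$ is $(M_0,r,s)$-regular for all sufficiently small $r$. We need no lower bound for these $r$.

\emph{Step 2 -- Doubling.} Define
\[
r(t)=\min\{(t-t_0)/c,\ r_*\},\qquad t^+=t+c\,r(t).
\]
We claim that $\zeta(t)$ is $(M_0,r(t),s)$-regular for all $t\in(t_0,T_{\max})$. Suppose this is true at $t$, that $t^+<T_{\max}$, and write $r=r(t)$. If $r<r_*$, then $t^+-t_0=2cr$ and we use \eqref{sun}. If $r=r_*$, we use $\int_t^{t^+}\D\le\E(t_0)$. In both cases
\[
d^2=\frac1r\int_t^{t^+}\D\ls\frac\ep{r_*}.
\]
By Theorem \ref{local}(3) and our choice of constants, at time $t^+$ we have $\D\le\ep_0$ and
\[
\omega_s(2r)+(2r)^s[(\nabla u,p)]_s\le C\big(\sqrt{\ep/r_*}+r_*\big)\le1.
\]
With Proposition \ref{small}, this shows that $\zeta(t^+)$ is $(M_0,2r,s)$-regular. Since $r(t^+)\le2r$, the claim holds at $t^+$.

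The same argument on $[t_0,t_0+cr]$, with $r$ small, proves the claim for all $t$ close to $t_0$. The map $t\mapsto t^+$ is an increasing bijection of $(t_0,\infty)$ whose inverse iterates tend to $t_0$. The claim follows, and so does the bound $\D\le\ep_0$ on $(t_0,T_{\max})$.

\emph{Step 3 -- The slope.} Let $K\E_*\le t<T_{\max}$. Then $t-t_0\ge K\E_*/2$ and $\E(t)\ls\min\{\E_*,\ep\}$. By \eqref{Edef},
\[
\frac1{r(t)}\int_{\Sigma(t)}|\tau-\tau_0|^2\ls\frac1K+\frac\ep{r_*}.
\]
By Step 2, the $C^s$ seminorm of $\tau-\tau_0$ is $\ls r(t)^{-s}$ on arcs of length $r(t)$. So $\tau-\tau_0$ is uniformly small, and $\cos\theta\ge1/M_0$. Theorem \ref{local}(1), applied at time $t$, now gives $\Phi_1'>0$ on the whole interval $[t,t^+]$. Thus $T_{\max}\ge t+c\,r(K\E_*)$ for every such $t$. This forces $T_{\max}=\infty$.

\emph{Step 4 -- Decay.} Let $t\ge K\E_*$, and write $t=\bar t^{\,+}$. Then $r(\bar t)\simeq\min\{t,1\}$, and $\E(\bar t)\le e^{-\lambda(\bar t-t_1)}\E(t_1)\ls e^{-\lambda t}\E_*$. We use Theorem \ref{local}(3) with $d^2\le\E(\bar t)/r(\bar t)$, together with Proposition \ref{small}. This bounds $\D(t)$ and the norms of $u$ and $p$ as stated in \eqref{strong}.

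By Step 3 the domain $\Omega'$ is uniformly Lipschitz. The trace theorem for $R_2$ therefore gives $\norm{\varrho}_{1/2+s}\ls\norm{(\nabla u,p)}_s+\sqrt\D$. By \eqref{rho}, the same bound holds for $\sin\theta-\sin\theta_0$. Since $\p_1\eta$ is a smooth function of $x$ and this difference, and vanishes with it, \eqref{strong} follows. For \eqref{strong_t} we enlarge $K$ and apply Lemma \ref{timeder} at time $t-t_*$, with $r=r_*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main_cor}]
The slope is bounded in terms of $A$ and $s$, so $\norm{\eta}_1^2\le C(A,s)\E$. By interpolation $\eta$ is small in $C^1$ when $\ep$ is small. By \eqref{weak} and \eqref{traction}, the datum is then regular with parameters depending only on $A$ and $s$. Theorem \ref{local}(1) gives $T_{\max}\ge c(A,s)>0$. It remains to take $K\ep<c(A,s)$.
\end{proof}

\section{Breakdown}\label{sec_break}

\subsection{A long finger}

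For $n\ge5$ let $\Gamma_n$ be a smooth embedded curve, symmetric about the $y$ axis, with $\tau_1\ge0$. It agrees with the $x$ axis for $|x|\ge2$. The rest of it consists of the faces $\{\pm1\}\times[1,n]$, two arcs joining them to the axis, and a cap. The shapes of the arcs and the cap do not depend on $n$. Let $\Omega_n$ be the region below $\Gamma_n$, and consider
\begin{equation}\label{fingerflow}
\dv\T(p,u)=0,\quad\dv u=0\ \text{ in }\Omega_n,\qquad\T(p,u)\nu=\sigma\tau'\ \text{ on }\Gamma_n,\qquad\nabla u,\,p\in L^2.
\end{equation}
The finger widens at the rate $D(y)=u_1(1,y)-u_1(-1,y)$.

\begin{lem}\label{finger}
The function $D$ is the same for all solutions of \eqref{fingerflow}. For some $n$ there are $1<y_1<y_2<n$ with $D(y_1)<D(y_2)$.
\end{lem}
\begin{proof}
The stress potential is divergence free, so it equals $(-\p_2U,\p_1U)$ for a function $U$ with
\begin{equation}\label{airy}
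\Delta^2U=0\text{ in }\Omega_n,\qquad U=0\text{ and }\nabla U=-\sigma\nu\text{ on }\Gamma_n,\qquad\nabla^2U\in L^2.
\end{equation}
Let $U_\infty=\sigma(1-x^2)/2$, and let $m(y)=\int_{-1}^1(U-U_\infty)\,dx$. From $4\mu\p_1u_1=\T_{11}-\T_{22}=\p_2^2U-\p_1^2U$ we obtain $4\mu D=m_{yy}+2\sigma$.

Choose a smooth $U^*$ with the boundary data in \eqref{airy}. We take it equal to $U_\infty$ for $2\le y\le n-1$, equal to $-\sigma y$ in the lower half-plane outside a fixed disc, and of fixed shape near the root and the cap. Consider the functions with Hessian in $L^2(\Omega_n)$ and zero Cauchy data. The Poincar\'e inequality on large annuli shows that $C_c^\infty(\Omega_n)$ is dense among them. Since $\Delta^2U^*$ is supported near the root and the cap, it is a functional on this space with norm bounded independently of $n$. So \eqref{airy} has a unique solution, which is even in $x$, and $\norm{\nabla^2(U-U^*)}_0\le C$.

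Suppose that $m_{yy}$ were nonincreasing for every $n$. Keep the cap fixed and let $n\to\infty$. A subsequence converges to a biharmonic function $U$ on the capped half-strip, vanishing on its boundary. On the straight part, $W=U-U_\infty$ is in $H^2$, is even in $x$, and is clamped on the faces. Its integral $m$ lies in $H^2$ of a half-line, and $m_{yy}$ is monotone. Hence $m_{yy}$, then $m_y$, and then $m$ have one sign. Lemma \ref{strip} gives $W=0$. By analyticity $U=U_\infty$ everywhere, which is false at the top of the cap.
\end{proof}

Fix this $n$. Add $\alpha\chi$ to the horizontal coordinate of $\Gamma_n$, where $\chi$ is an odd nondecreasing function of arclength, $\chi'$ is smooth with compact support, and $\chi'=1$ where $|x|\le2$. For $0<\alpha\le1$ the result is the graph of some $f_\alpha\in C_c^\infty(\R)$. These curves converge smoothly to $\Gamma_n$ as $\alpha\to0$.

\subsection{Admissible data}

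Fix $\phi\in C_c^\infty([0,1))$ with derivative $-1$ at $0$. For a smooth profile $\bar\zeta$, and for $f=0$ or $f=f_\alpha$, let
\begin{equation}\label{data}
\zeta(x)=\bar\zeta(x)+\ep f\Big(\frac x\ep\Big)+\sum_\pm\ep a_\pm\phi\Big(\frac{\ell\mp x}\ep\Big)-\text{const}.
\end{equation}
The constant, which is $O(\ep^2)$, restores the mass.

\begin{lem}\label{compat}
For small $\ep$ there are $a_\pm=O(|\log\ep|^{-1/2})$ such that \eqref{data} is admissible and $(M,c\ep,s_0(M))$-regular. The constants $M$ and $c$, and the threshold for $\ep$, depend only on $\bar\zeta$.
\end{lem}
\begin{proof}
In this proof constants may depend on $\bar\zeta$. Let $|a_\pm|\le1$. The curvature of $\Sigma$ is $O(1/\ep)$ on three arcs of length $O(\ep)$, and it is $O(1)$ elsewhere. Condition $(G_M)$ holds uniformly. For components with $|J|\ge\ep$ this is clear. For shorter ones it follows from the curvature bound at the highest point over $J$.

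Let $\bar\tau(x)$ be the tangent of $\bar\zeta$, and let $b_\pm=\pm(\tau_2-\bar\tau_2)(\pm\ell)$. Each $b_\pm$ is a smooth function of $a_\pm$ with positive derivative, vanishing at $0$. We use $b\in\R^2$ as the parameter, in a small fixed disc $|b|\le b_0$. Let $\bar\varphi_\pm$ be the mean of $\varphi_2$ over $\Omega\cap B(c_\pm,\ep)$. On each of the three arcs we subtract a local mean from $\varphi$, noting that $(\tau-\bar\tau)'$ has integral zero on the middle one. This gives
\begin{equation}\label{rhs}
\int_\Sigma(\sigma\tau'-G\nu)\cdot\varphi=\sigma\sum_\pm b_\pm\bar\varphi_\pm+O(\norm{\nabla\varphi}_0).
\end{equation}

Let $A=\norm{\nabla u}_0$. Lemma \ref{john}(3) gives $\norm{p}_0\ls1+A$. Then \eqref{traction}, at a scale comparable to $\ep$, gives $|V_\pm-\bar u_\pm|\ls1+A$. We test \eqref{weak} with $u$, and with the fields $\log_+(c/\max\{|\cdot-c_\pm|,\ep\})e_2$ for a small fixed $c$. By \eqref{rhs} this yields
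\[
A^2\le C\,b\cdot V+C',\qquad|b|\,|\log\ep|^{1/2}\ls1+A.
\]
Hence $b\cdot V\to\infty$ as $\ep\to0$, uniformly on $|b|=b_0$. For small $\ep$, the continuous vector field
\[
b\mapsto\Big(V_\pm-\sw^{-1}\big(\jg\mp\sigma\sin\theta(\pm\ell)\big)\Big)_\pm
\]
therefore points outward on that circle. By Brouwer's theorem it has a zero in the disc. There the profile is admissible and $|V|\ls1$. So $A\ls1$ and $|b|\ls|\log\ep|^{-1/2}$. The regularity now follows from \eqref{traction}.
\end{proof}

The case $f=0$ shows that admissible profiles are $C^1$-dense.

\subsection{Overturning}

\begin{proof}[Proof of Theorem \ref{main_sharp}]
Take the data of Lemma \ref{compat} with $\bar\zeta=\zeta_0$ and $f=f_\alpha$. Rescale by $\ep$ about $(0,\zeta_0(0))$. As $(\ep,\alpha)\to0$, the surface converges locally smoothly to $\Gamma_n$, because $\p_1\zeta_0(0)=0$. The norm $\norm{(\nabla u,p)}_s$, with $s=s_0(M)$, stays bounded. Along subsequences, $u$ therefore converges locally uniformly, modulo constants, to a solution of \eqref{fingerflow}.

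Let $y_1,y_2$ be as in Lemma \ref{finger}, and choose points $z_j^\pm\in\Sigma$ tending to $(\pm1,y_j)$. They occur along $\Sigma$ in the order $z_1^-,z_2^-,z_2^+,z_1^+$. With $\Phi$ from Theorem \ref{local}, set
\[
H(t)=\big(\Phi_1(z_1^+,t)-\Phi_1(z_1^-,t)\big)-\big(\Phi_1(z_2^+,t)-\Phi_1(z_2^-,t)\big).
\]
Then $H>0$ as long as $\Phi_1'>0$. At $t=0$, the difference $\p_t\Phi-u$ is bounded and tangent to $\Sigma$, and $\tau_1\to0$ at the four points. Hence
\[
H(0)\to0,\qquad\p_tH(0)\to D(y_1)-D(y_2)<0.
\]
Theorem \ref{local}(2) gives $|\p_tH(t)-\p_tH(0)|\le Ct^{s/2}$ on a fixed time interval, uniformly in $\ep$ and $\alpha$. So there is a fixed time at which $H<0$ for all small $\ep$ and $\alpha$.

Fix such an $\alpha$. Initially $\Phi_1'\gtrsim\alpha$. By Theorem \ref{local}(1), the first time at which $\Phi_1'$ vanishes is then bounded below as well as above, independently of $\ep$. The slope blows up at that time, because $|\Phi'|\ge1/2$. In the original variables this gives $T_{\max}\simeq\ep$. The bounds for $\eta$ and the relation $\E(0)\simeq\ep$ follow from \eqref{data} and \eqref{Edef}.
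\end{proof}

\appendix

\section{Biharmonic functions in a half-strip}\label{app}

The following is a form of the oscillation phenomenon in \cite{Duffin}.

\begin{lem}\label{strip}
Let $W\in H^2((-1,1)\times(0,\infty))$ be biharmonic and even in $x$, with $W=\p_1W=0$ for $x=\pm1$. If $m(y)=\int_{-1}^1W\,dx$ does not change sign, then $W=0$.
\end{lem}
\begin{proof}
The function $W$ is smooth up to the faces. Let $\chi(y)\ge0$ be smooth, equal to $0$ for $y<1/2$ and to $1$ for $y>1$. For $\operatorname{Re}z<0$ set $w(x,z)=\int e^{zy}\chi W\,dy$ and $\hat m(z)=\int w\,dx$. Then
\begin{equation}\label{ode}
(\p_x^2+z^2)^2w=f,\qquad w=\p_xw=0\text{ at }x=\pm1,
\end{equation}
where $f$ is entire in $z$ and $|f|\le Ce^{\max\{\operatorname{Re}z,0\}}$. Solving \eqref{ode} expresses $\hat m$ as a quotient of entire functions of exponential type. There are no real poles. Indeed, for real $z$ a homogeneous solution has $\int|\p_x^2w+z^2w|^2=0$ and zero Cauchy data, so it vanishes.

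By Landau's theorem, the Laplace transform of a function of one sign is singular at its abscissa of convergence, if that is finite. Hence $\hat m(z)=\int e^{zy}\chi m\,dy$ converges for all $z$. It is thus entire, and it has order at most $1$. On the rays $\arg z=\pm7\pi/16$ we have
\[
\operatorname{Re}\int\big(|\p_x^2w|^2-2z^2|\p_xw|^2+z^4|w|^2\big)\ge\int|\p_x^2w|^2,
\]
so $e^{-z}\hat m$ is bounded there. By the Phragm\'en--Lindel\"of theorem it is bounded for real $z>0$. Since $m$ has one sign, it follows that $m=0$ for $y>1$.

Integrating $\Delta^2W=0$ in $x$ now gives $\p_1^3W(\pm1,y)=0$ for $y>1$. So the coefficients of $W$ in the basis $\cos k\pi x$ solve $(\p_y^2-k^2\pi^2)^2w_k=0$. Therefore
\[
W=\sum_{k\ge1}(a_k+b_ky)e^{-k\pi y}\cos k\pi x,\qquad|a_k|+|b_k|\le Ce^{Ck}.
\]
Letting $y\to\infty$ in the identity $W(1,y)=0$ shows, one $k$ at a time, that all coefficients vanish. By analyticity $W=0$.
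\end{proof}

\begin{thebibliography}{99}

\bibitem{ADM} G. Acosta, R. Dur\'an, M. Muschietti. Solutions of the divergence operator on John domains. \emph{Adv. Math.} 206 (2006), 373--401.

\bibitem{Ang} S. Angenent. Nonlinear analytic semiflows. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990), 91--107.

\bibitem{Boj} B. Bojarski. Remarks on Sobolev imbedding inequalities. In \emph{Complex Analysis, Joensuu 1987}, Lecture Notes in Math. 1351, Springer, 1988.

\bibitem{CCFGL} A. Castro, D. C\'ordoba, C. Fefferman, F. Gancedo, M. L\'opez-Fern\'andez. Rayleigh--Taylor breakdown for the Muskat problem with applications to water waves. \emph{Ann. of Math.} 175 (2012), 909--948.

\bibitem{DRS} L. Diening, M. R\r{u}\v{z}i\v{c}ka, K. Schumacher. A decomposition technique for John domains. \emph{Ann. Acad. Sci. Fenn. Math.} 35 (2010), 87--114.

\bibitem{Duffin} R. J. Duffin. On a question of Hadamard concerning super-biharmonic functions. \emph{J. Math. Physics} 27 (1949), 253--258.

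\bibitem{Gia} M. Giaquinta. \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}. Princeton University Press, 1983.

\bibitem{GKLMS} M. V. Gnann, H. Kn\"upfer, K. M. Lam, N. Masmoudi, J. Sauer. Stokes flow in a wedge with a moving contact point: well-posedness with a fixed contact angle and Navier slip. arXiv:2611.22008.

\bibitem{GT} Y. Guo, I. Tice. Stability of contact lines in fluids: 2D Stokes flow. \emph{Arch. Ration. Mech. Anal.} 227 (2018), 767--854. arXiv:1603.03721.

\bibitem{GT2} Y. Guo, I. Tice. Stability of contact lines in fluids: 2D Navier--Stokes flow. \emph{J. Eur. Math. Soc.} 26 (2024). arXiv:2010.15713.

\bibitem{GTWYZ} Y. Guo, I. Tice, L. Wu, X. Yang, Y. Zheng. Global well-posedness of contact lines: 2D Navier--Stokes flow. arXiv:2407.17895.

\bibitem{GTY} Y. Guo, I. Tice, X. Yang. Asymptotic stability of capillary surfaces in three dimensions. arXiv:2611.40143.

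\bibitem{KM} N. Kalton, M. Mitrea. Stability results on interpolation scales of quasi-Banach spaces and applications. \emph{Trans. Amer. Math. Soc.} 350 (1998), 3903--3922.

\bibitem{Leray} J. Leray. Sur le mouvement d'un liquide visqueux emplissant l'espace. \emph{Acta Math.} 63 (1934), 193--248.

\bibitem{LM} J.-L. Lions, E. Magenes. \emph{Non-Homogeneous Boundary Value Problems and Applications, I}. Springer, 1972.

\bibitem{MP} B.-V. Matioc, G. Prokert. Capillarity driven Stokes flow: the one-phase problem as small viscosity limit. arXiv:2209.13376.

\bibitem{OSW} F. Otto, R. Schubert, M. G. Westdickenberg. Convergence to the planar interface for a nonlocal free-boundary evolution. arXiv:2309.14215.

\bibitem{PS} J. Pr\"uss, G. Simonett. Maximal regularity for evolution equations in weighted $L_p$-spaces. \emph{Arch. Math.} 82 (2004), 415--431.

\bibitem{RE} W. Ren, W. E. Boundary conditions for the moving contact line problem. \emph{Phys. Fluids} 19 (2007), 022101.

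\bibitem{Sn} I. Ya. Shneiberg. Spectral properties of linear operators in interpolation families of Banach spaces. \emph{Mat. Issled.} 9 (1974), 214--229.

\bibitem{TW} I. Tice, L. Wu. Dynamics and stability of sessile drops with contact points. \emph{J. Differential Equations} 272 (2021), 648--731.

\bibitem{Yang} X. Yang. Global dynamic stability of contact lines in fluids: 2-D droplet problem. arXiv:2602.16164.

\bibitem{ZT} Y. Zheng, I. Tice. Local well-posedness of the contact line problem in 2-D Stokes flow. arXiv:1609.07085.

\end{thebibliography}

\end{document}
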